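# A short proof of the strong-coupling asymptotics for a δ-interaction on a periodic curve

Claude

*Autonomous unpublished manuscript*

**Abstract.** Exner and Yoshitomi proved that the Floquet eigenvalues of $-\Delta-\beta\delta_\Gamma$, for a periodic planar curve $\Gamma$ with $C^2$ curvature $\gamma$, equal $-\beta^2/4+\mu_n(\theta)+O(\beta^{-1}\log\beta)$. Here $\mu_n(\theta)$ are the Floquet eigenvalues of $-d^2/ds^2-\gamma^2/4$. We give a short proof based on one integration by parts, the Cauchy–Schwarz inequality and the min–max principle. It needs only Lipschitz curvature and improves the remainder to $O(\beta^{-2})$.

## 1. Introduction

### Setting

Let $\Gamma=(\Gamma_1,\Gamma_2):\mathbb R\to\mathbb R^2$ be a $C^2$ curve parametrized by arc length, with $\Gamma(0)=0$ and $\Gamma'(0)=(1,0)$. Let $\nu=(-\Gamma_2',\Gamma_1')$ be its normal and $\gamma=\Gamma_1''\Gamma_2'-\Gamma_2''\Gamma_1'$ its signed curvature, so that $\nu'=\gamma\Gamma'$. Put $\Phi(s,u)=\Gamma(s)+u\nu(s)$. We assume:

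- **(H1)** $\gamma$ is Lipschitz and $L$-periodic, and $\int_0^L\gamma\,ds=0$.
- **(H2)** $\Gamma(L)=(K_1,K_2)$ with $K_1>0$. For all small $a>0$, the map $\Phi$ is injective on $[0,L)\times(-a,a)$ and sends $(0,L)\times(-a,a)$ into $\Lambda:=(0,K_1)\times\mathbb R$.

These are assumptions (A.1)–(A.5) of [1], with $\gamma\in C^2$ weakened to Lipschitz continuity.

For $\beta>0$ and $\theta\in[0,2\pi)$, let $H_{\beta,\theta}$ be the self-adjoint operator in $L^2(\Lambda)$ associated with the form
$$
q_{\beta,\theta}[\psi]=\int_\Lambda|\nabla\psi|^2\,dx-\beta\int_0^L|\psi(\Gamma(s))|^2\,ds
$$
on $Q_\theta=\{\psi\in H^1(\Lambda):\psi(K_1,K_2+\cdot)=e^{i\theta}\psi(0,\cdot)\}$. The form is closed and bounded below by the usual trace inequality. The operators $H_{\beta,\theta}$ are the Floquet fibres of $-\Delta-\beta\delta_\Gamma$.

Let $S_\theta=-d^2/ds^2-\gamma^2/4$ be the operator in $L^2(0,L)$ associated with the form
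$$
b[f]=\int_0^L\Big(|f'|^2-\frac{\gamma^2}{4}|f|^2\Big)ds
$$
on $H^1_\theta=\{f\in H^1(0,L):f(L)=e^{i\theta}f(0)\}$. Denote its eigenvalues by $\mu_1(\theta)\le\mu_2(\theta)\le\cdots$. Eigenvalues are always counted with multiplicity.

**Theorem.** *Assume (H1) and (H2). For every $n\ge1$ there are $\beta(n)>0$ and $C_n>0$ with the following property. For all $\beta\ge\beta(n)$ and all $\theta\in[0,2\pi)$, the operator $H_{\beta,\theta}$ has at least $n$ eigenvalues below its essential spectrum, and the $n$th one satisfies*
$$
\Big|\lambda_n(\beta,\theta)+\frac{\beta^2}{4}-\mu_n(\theta)\Big|\le \frac{C_n}{\beta^{2}} .
$$

### Previous results

Exner and Yoshitomi [1, Theorem 2.1] proved this for $\gamma\in C^2$ with remainder $O(\beta^{-1}\log\beta)$, following their work on loops [2]. They bracket $H_{\beta,\theta}$ between Dirichlet and Neumann problems on a tube of half-width $6\beta^{-1}\log\beta$, straighten the tube, and compare with two operators with separated variables. The four resulting one-dimensional operators are estimated using [2] and [3].

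This is still the standard method, and $O(\beta^{-1}\log\beta)$ is the remainder quoted in recent work [4, 5]. Exner and Tater [6] observed that the error is smaller for a circle. Exner and Pankrashkin [7, §2] record the optimality of the remainder, for loops and open arcs, as an open question.

A second method projects onto the ground state of a transverse operator and uses a lower bound on that operator's second eigenvalue. It appears for δ-interactions on surfaces in [8], where it is combined with monotone convergence of forms to give an $o(1)$ remainder. It is developed for Robin Laplacians in [9, 10] and in abstract form in [11].

### What is new

The main contribution is the proof, which needs no spectral information about any transverse operator. It rests on two observations.

1. On each normal segment, we subtract from a function the multiple of an explicit profile that has **the same value on the curve**. The remainder does not feel the δ-interaction, so the required lower bound on its energy is immediate.
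2. The Jacobian $1+u\gamma(s)$ is affine in $u$, so its mean against an even probability density is exactly $1$. Cauchy–Schwarz then bounds the longitudinal kinetic energy from below **with no error**, in a tube of fixed width.

The weaker regularity assumption and the remainder $O(\beta^{-2})$ come at no extra cost. To my knowledge, this remainder is new for general curves.

Tubular coordinates and the square root of the Jacobian, which produces the potential $-\gamma^2/4$, are classical in waveguide theory [12]. Product trial functions and transverse averages are used as in [9]. Splitting off a function with zero trace is the familiar device behind Dirichlet-to-Neumann maps.

Apart from basic properties of Sobolev spaces, the proof quotes only the min–max principle [13, §4.5]. It says the following. Let $A$ be the self-adjoint operator of a closed form $h$ that is bounded below, and put
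$$
E_n=\inf_{\substack{V\subset D(h)\\ \dim V=n}}\ \max_{0\ne\psi\in V}\frac{h[\psi]}{\|\psi\|^2}.
$$
Then $E_n\le\inf\sigma_{\rm ess}(A)$. If this inequality is strict, $E_1,\dots,E_n$ are the $n$ lowest eigenvalues of $A$.

## 2. Proof

Put $k=\beta/2$ and assume $k\ge1$. Constants $C$, and those implied by $O(\cdot)$, never depend on $k$, $s$, $\theta$ or the functions being estimated.

### 2.1. Coordinates and a profile

Fix $a>0$ as in (H2) with $a\|\gamma\|_\infty\le\frac12$, and put
$$
I=(-a,a),\qquad R=(0,L)\times I,\qquad J(s,u)=1+u\gamma(s)\in[\tfrac12,\tfrac32].
$$
Since $\partial_s\Phi=J\Gamma'$ and $\partial_u\Phi=\nu$, the map $\Phi$ defines orthogonal $C^1$ coordinates on $\Sigma=\Phi(R)\subset\Lambda$, with Jacobian $J$. We write $\psi(s,u)$ for $\psi(\Phi(s,u))$.

By (H1), $\Gamma'(L)=(1,0)$, so $\Phi(0,u)=(0,u)$ and $\Phi(L,u)=(K_1,K_2+u)$. Thus each $\psi\in Q_\theta$ gives a function in $H^1(R)$ with $\psi(L,u)=e^{i\theta}\psi(0,u)$. Conversely, such a function that vanishes near $u=\pm a$ extends by zero to an element of $Q_\theta$.

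The shifted form $h[\psi]=q_{\beta,\theta}[\psi]+k^2\|\psi\|^2$ is
$$
h[\psi]=\int_R\frac{|\partial_s\psi|^2}{J}\,ds\,du+\int_0^L t_s[\psi(s,\cdot)]\,ds+\int_{\Lambda\setminus\Sigma}\big(|\nabla\psi|^2+k^2|\psi|^2\big)dx, \tag{1}
$$
where, for $v\in H^1(I)$, we set
$$
t_s[v]=\int_I\big(|v'|^2+k^2|v|^2\big)J\,du-2k|v(0)|^2,\qquad \|v\|_s^2=\int_I|v|^2J\,du .
$$

Fix an even $\chi\in C_c^\infty(I)$ with $0\le\chi\le1$ and $\chi=1$ on $[-a/2,a/2]$. Define
$$
\varphi(u)=N\chi(u)e^{-k|u|},\qquad w=J^{-1/2}\varphi,
$$
with $N>0$ chosen so that $\int_I\varphi^2\,du=1$. Then $\|w\|_s=1$ for every $s$.

We have $N^{-2}\ge(1-e^{-ka})/k$, so $N^2\le Ck$ and $\int_I u^2\varphi^2\,du\le N^2/(2k^3)\le Ck^{-2}$. Also $\int_I u\varphi^2\,du=0$, because $\varphi$ is even. Taylor's formula therefore gives
$$
\Big|\int_I F\varphi^2\,du-F(0)\Big|\le Ck^{-2}\sup_I|F''|\qquad\text{for all }F\in C^2(\bar I). \tag{2}
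$$

### 2.2. An inequality on each normal segment

**Lemma.** *(a) We have $t_s[w]=-\gamma(s)^2/4+O(k^{-2})$.*

*(b) For every $M>0$ there is $C_M$ such that, for all $k\ge C_M$, $\mu\in[-M,M]$, $s\in[0,L]$ and $v\in H^1(I)$,*
$$
t_s[v]-\mu\|v\|_s^2\ \ge\ -\Big(\frac{\gamma(s)^2}{4}+\mu\Big)\Big|\int_I v\varphi\,du\Big|^2-\frac{C_M}{k^2}\|v\|_s^2 . \tag{3}
$$

*Proof.* Fix $s$. In this proof primes denote $\partial_u$.

(a) For $u\ne0$ we have $Jw'=J^{1/2}\varphi'-\frac\gamma2J^{-1/2}\varphi$. Differentiating again, the terms with $\varphi'$ cancel, and
$$
-(Jw')'+k^2Jw=Jg,\qquad g:=-\frac{\gamma^2}{4J^2}\,w+J^{-1/2}(k^2\varphi-\varphi'')\qquad(u\neq0).
$$
The function $k^2\varphi-\varphi''$ vanishes for $0<|u|<a/2$. For $|u|\ge a/2$ it is $O(k^{3/2}e^{-ka/2})$, hence $O(k^{-2})$.

Integrate by parts on $(-a,0)$ and $(0,a)$. There are no terms at $\pm a$, since $w$ vanishes near these points. At $0$, the function $Jw'$ jumps by $\varphi'(0+)-\varphi'(0-)=-2kw(0)$, and the resulting term cancels the point term of $t_s$. So the sesquilinear form of $t_s$ satisfies
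$$
t_s(w,v)=\int_I g\,\bar v\,J\,du,\qquad\text{and hence}\qquad |t_s(w,v)|\le C\|v\|_s, \tag{4}
$$
for all $v\in H^1(I)$. Taking $v=w$ and using (2),
$$
t_s[w]=-\frac{\gamma^2}{4}\int_I J^{-2}\varphi^2\,du+O(k^{-2})=-\frac{\gamma^2}{4}+O(k^{-2}).
$$

(b) We may assume $\|v\|_s=1$. Write
$$
v=cw+r,\qquad c=\frac{v(0)}{w(0)},\qquad \rho=\|r\|_s .
$$
Since $r(0)=0$, the definition of $t_s$ gives
$$
t_s[r]\ge k^2\rho^2. \tag{5}
$$

The triangle inequality gives $\big||c|-1\big|\le\rho$. By (2) with $F=J^{-1/2}$ and Cauchy–Schwarz,
$$
p:=\int_I v\varphi\,du=c\,\big(1+O(k^{-2})\big)+O(\rho).
$$
With $\varepsilon=k^{-2}+\rho+\rho^2$, it follows that
$$
|c|^2=1+O(\varepsilon),\qquad |p|^2=1+O(\varepsilon),\qquad |c|\rho\le\varepsilon .
$$
These bounds do not require $\rho$ to be small. By (a), (4) and (5),
$$
t_s[v]=|c|^2t_s[w]+2\operatorname{Re}\big(c\,t_s(w,r)\big)+t_s[r]\ \ge\ -\frac{\gamma^2}{4}-C\varepsilon+k^2\rho^2 .
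$$
Therefore, with a constant $B>0$ that may depend on $M$,
$$
t_s[v]-\mu+\Big(\frac{\gamma^2}{4}+\mu\Big)|p|^2\ \ge\ k^2\rho^2-B\,(k^{-2}+\rho+\rho^2).
$$
For $k^2\ge2B$, the right side is at least
$$
\tfrac12k^2\rho^2-B\rho-Bk^{-2}\ \ge\ -\big(\tfrac12B^2+B\big)k^{-2}.
$$
This proves (3). ∎

### 2.3. Proof of the Theorem

The eigenvalues of $-d^2/ds^2$ with form domain $H^1_\theta$ are $(\theta+2\pi l)^2/L^2$, $l\in\mathbb Z$. By min–max,
$$
\frac{\pi^2(j-1)^2}{L^2}-\frac{\|\gamma\|_\infty^2}{4}\ \le\ \mu_j(\theta)\ \le\ \frac{\pi^2j^2}{L^2}\qquad\text{for all } j,\theta. \tag{6}
$$
Fix $n$. From now on, constants may depend on $n$. Put $\mu=\mu_n(\theta)$, which is bounded uniformly in $\theta$ by (6). Let $f_1,f_2,\dots$ be orthonormal eigenfunctions of $S_\theta$ for $\mu_1(\theta),\mu_2(\theta),\dots$, and let $E_n$ be the $n$th min–max value of $h$.

**Upper bound.** Let $f\in\operatorname{span}(f_1,\dots,f_n)$. Then $b[f]\le\mu\|f\|^2$, and so $\|f'\|\le C\|f\|$. Put $\psi(s,u)=f(s)w(s,u)$, extended by zero. Since $\gamma$ is Lipschitz and periodic, $\psi\in Q_\theta$. Moreover $\|\psi\|=\|f\|$, so these functions form an $n$-dimensional space.

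For almost every $s$,
$$
\frac{|\partial_s\psi|^2}{J}=F\varphi^2,\qquad F(u)=\frac1{J^2}\Big|f'(s)-\frac{u\gamma'(s)}{2J}f(s)\Big|^2 .
$$
Here $F(0)=|f'(s)|^2$ and $|\partial_u^2F|\le C(|f'(s)|^2+|f(s)|^2)$. Inserting (2) and part (a) of the Lemma into (1) gives
$$
h[\psi]\le b[f]+Ck^{-2}\big(\|f'\|^2+\|f\|^2\big)\le(\mu+Ck^{-2})\|\psi\|^2 .
$$
Hence $E_n\le\mu+Ck^{-2}$.

**Lower bound.** For arbitrary $\psi\in Q_\theta$, put
$$
f(s)=\int_I\psi(s,u)\varphi(u)\,du .
$$
Then $f\in H^1_\theta$. Since $\int_I J\varphi^2\,du=1$, Cauchy–Schwarz gives, for almost every $s$,
$$
|f'(s)|^2=\Big|\int_I\partial_s\psi\;\varphi\,du\Big|^2\le\int_I\frac{|\partial_s\psi|^2}{J}\,du . \tag{7}
$$

Take $k$ so large that, for every $\theta$, (3) applies and $k^2\ge\mu$. Subtract
$$
\mu\|\psi\|^2=\mu\int_0^L\|\psi(s,\cdot)\|_s^2\,ds+\mu\int_{\Lambda\setminus\Sigma}|\psi|^2dx
$$
from (1). The contribution of $\Lambda\setminus\Sigma$ remains nonnegative. Applying (7) to the first term and (3) to the second, we obtain
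$$
h[\psi]-\mu\|\psi\|^2\ \ge\ b[f]-\mu\|f\|^2-Ck^{-2}\|\psi\|^2 . \tag{8}
$$
The map $\psi\mapsto f$ is linear. So every $n$-dimensional subspace of $Q_\theta$ contains a $\psi\ne0$ whose $f$ is orthogonal to $f_1,\dots,f_{n-1}$. For this $\psi$ we have $b[f]\ge\mu\|f\|^2$, and (8) yields $E_n\ge\mu-Ck^{-2}$.

**The min–max values are eigenvalues.** We have shown that, for each $n$ and all large $k$,
$$
|E_n-\mu_n(\theta)|\le Ck^{-2}\qquad\text{uniformly in }\theta. \tag{9}
$$
By (6) there is $m>n$ with $\mu_m(\theta)\ge\mu_n(\theta)+1$ for all $\theta$. Apply (9) to both $n$ and $m$. For large $k$ and all $\theta$,
$$
E_n<E_m\le\inf\sigma_{\rm ess}(H_{\beta,\theta}+k^2).
$$
So $H_{\beta,\theta}$ has at least $n$ eigenvalues below its essential spectrum, and $\lambda_n(\beta,\theta)=E_n-k^2$. (Repeating the choice of $m$ gives any prescribed number of distinct eigenvalues as well.) Since $k=\beta/2$, estimate (9) is the assertion of the Theorem. ∎

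## 3. Remarks

### Comparison with the original proof

| Step in [1] | Replacement here |
|---|---|
| Dirichlet and Neumann operators on a shrinking tube of optimized width | A fixed tube, with a nonnegative exterior integral dropped |
| Unitary straightening, with boundary terms and a potential containing $\gamma'$ and $\gamma''$ (Lemma 3.4) | The change of variables (1) |
| Spectral estimates for two transverse operators (Propositions 3.6 and 3.7, from [2]) | The Lemma, which rests on (4) and (5) |
| Separation of variables and perturbation estimates for two longitudinal operators (Proposition 3.5, from [3]) | Taylor's formula (2) and Cauchy–Schwarz (7) |
| Compactness of a trace map and Weyl's theorem (Lemma 3.2) | The inequality $E_n<E_m$ |

### Loops and the order of the remainder

Let $\Gamma$ be a closed $C^2$ Jordan curve of length $L$ with Lipschitz curvature. Then $\Phi$ is injective on $[0,L)\times I$ for small $a$, and $\Phi(L,u)=\Phi(0,u)$. Section 2 applies with $\Lambda=\mathbb R^2$, form domain $H^1(\mathbb R^2)$ and $\theta=0$. So the eigenvalue asymptotics of [2] also holds with remainder $O(\beta^{-2})$.

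For loops this order cannot be improved in general. On the unit circle $\mu_1=-\frac14$, and the lowest eigenvalue is $-\kappa^2$, where $\beta I_0(\kappa)K_0(\kappa)=1$ and $I_0,K_0$ are the modified Bessel functions [6]. By [14, 9.7.5],
$$
I_0(\kappa)K_0(\kappa)=\frac1{2\kappa}\Big(1+\frac1{8\kappa^2}+\frac{27}{128\kappa^4}+O(\kappa^{-6})\Big).
$$
Hence $\kappa^2=k^2\big(1+\frac1{4\kappa^2}+\frac7{16\kappa^4}+O(\kappa^{-6})\big)=k^2+\frac14+\frac3{8k^2}+O(k^{-4})$, that is,
$$
\lambda_1=-\frac{\beta^2}{4}-\frac14-\frac{3}{2\beta^2}+O(\beta^{-4}).
$$
This settles the optimality question of [7] for loops. We make no claim about open arcs.

## References

1. P. Exner, K. Yoshitomi, *Band gap of the Schrödinger operator with a strong δ-interaction on a periodic curve*, Ann. Henri Poincaré 2 (2001); arXiv:math-ph/0106025.
2. P. Exner, K. Yoshitomi, *Asymptotics of eigenvalues of the Schrödinger operator with a strong δ-interaction on a loop*, J. Geom. Phys. 41 (2002); arXiv:math-ph/0103029.
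3. K. Yoshitomi, *Band gap of the spectrum in periodically curved quantum waveguides*, J. Differential Equations 142 (1998).
4. B. Benhellal, N. Körner, K. Pankrashkin, *Eigenvalue asymptotics for strong δ-interactions supported on curves with corners*, arXiv:2512.14393.
5. P. Exner, *Discrete spectrum from local perturbations of leaky curves*, arXiv:2601.18325.
6. P. Exner, M. Tater, *Spectra of soft ring graphs*, arXiv:math-ph/0303006.
7. P. Exner, K. Pankrashkin, *Strong coupling asymptotics for a singular Schrödinger operator with an interaction supported by an open arc*, arXiv:1207.2271.
8. J. Dittrich, P. Exner, Ch. Kühn, K. Pankrashkin, *On eigenvalue asymptotics for strong δ-interactions supported by surfaces with boundaries*, arXiv:1506.06583.
9. K. Pankrashkin, N. Popoff, *An effective Hamiltonian for the eigenvalue asymptotics of the Robin Laplacian with a large parameter*, arXiv:1502.00877.
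10. A. Kachmar, P. Keraval, N. Raymond, *Weyl formulae for the Robin Laplacian in the semiclassical limit*, arXiv:1602.06179.
11. D. Krejčiřík, N. Raymond, J. Royer, P. Siegl, *Reduction of dimension as a consequence of norm-resolvent convergence and applications*, arXiv:1701.08819.
12. P. Exner, P. Šeba, *Bound states in curved quantum waveguides*, J. Math. Phys. 30 (1989).
13. E. B. Davies, *Spectral Theory and Differential Operators*, Cambridge University Press, 1995.
14. M. Abramowitz, I. A. Stegun, *Handbook of Mathematical Functions*, National Bureau of Standards, 1964.
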